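\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcounter{sub}[section]
\newcommand{\sub}[1]{\medskip\noindent\refstepcounter{sub}{\bf (\arabic{section}\alph{sub}) #1.}\ }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\CO}{\mathit{CO}}

\title{Whitney spheres and the Novikov parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Seidel's theorem on how Fukaya categories of Calabi-Yau hypersurfaces depend on the Novikov parameter. It uses immersed spheres in the graph of a Lefschetz pencil, and one relation of WDVV type.
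\end{abstract}
\maketitle

\section{Introduction}

\sub{Overview}
The structure constants of the Fukaya category of a Calabi-Yau manifold are power series in a formal parameter $q$, and the definition says little about which series occur. For a member of an anticanonical Lefschetz pencil, Seidel \cite{VIII} found an answer. After a quasi-isomorphism, the structure constants for the vanishing cycles are polynomials in finitely many series. Those series solve differential equations whose coefficients are Gromov-Witten invariants.

The argument in \cite{VIII} passes through the Fukaya category of a Lefschetz fibration, a vanishing theorem for bimodule maps, a classification theorem for $A_\infty$-structures, connections on Hamiltonian Floer cohomology, and a relative version of that cohomology. It refers to two preprints which, as it warns, did not exist. We know of no later complete proof.

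The proof given here needs none of those ingredients. We close up each vanishing cycle to an immersed sphere in the graph of the pencil. These spheres carry a bounding cochain with a parameter $\lambda$, and a second parameter $w$ counts intersections with a fibre. There are then three steps. A winding number count shows that their Floer theory is polynomial in $(\lambda,w)$. At $(\lambda,w)=(1,0)$, it recovers the Floer theory of the vanishing cycles. Finally, letting two marked points collide shows that a change in $q$ can be compensated by a linear change in $(\lambda,w)$. The differential equation for that linear change is the one in the theorem.

\sub{Setup}
Let $\pi:E\to\C P^1$ be the graph of an anticanonical Lefschetz pencil on a monotone symplectic manifold of dimension $2n$. Write $M$ for the fibre, assumed connected, $\delta M\subset M$ for the base locus, and $D=\C P^1\times\delta M$ for the exceptional divisor. (In \cite{VIII}, $M$ and $D$ are called $\bar M$ and $\delta E|$.) As in \cite[Section 2]{IIh}, parallel transport preserves $D$ and is flat on it, and
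\begin{equation}\label{eq:classes}
c_1(E)=[M],\qquad [\omega]=[D]+\kappa[M]\ \text{ for some }\kappa,\qquad \nu_D\cong\cO(-1)\boxtimes\nu_{\delta M}.
\end{equation}
We assume $n\geq 3$. The hypothesis $H^1(M;\Z)=0$ of \cite{VIII} implies this, since for $n=2$ the fibre is a torus.

Choose a basis of vanishing cycles $V_1,\dots,V_m\subset M\setminus\delta M$. Let $\cB_q$ be the full subcategory which they form in the Fukaya category of $M$ relative to $\delta M$ \cite{ShCY,PS,V}, with coefficients in $\Q[[q]]$. A quasi-isomorphism over $\Q[[q]]$ is an $A_\infty$-homomorphism whose reduction modulo $q$ is a quasi-isomorphism.

The \emph{degree} of $A\in H_2(E)$ is $k=A\cdot M$. Let $z_A\in H^{4-2k}(E;\Q)$ be the one-pointed genus zero Gromov-Witten invariant. The spheres $\C P^1\times\{\mathit{point}\}\subset D$ are the \emph{trivial sections}. They have degree $1$, and intersection number $-1$ with $D$.

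\sub{The result}
We treat two situations at once.
\begin{itemize}
\item[(I)] The sum $\sum_{A\cdot M=1}q^{A\cdot D}z_A$ lies in the span of $[D]$ and $[M]$ over $\Q((q))$. In this case, set $r=0$.
\item[(II)] $\delta M$ is connected. In this case, take a basis $A_1,\dots,A_r$ of the lattice of classes in $H_2(E)/\mathit{torsion}$ with $A\cdot M=A\cdot D=0$. Choose classes $Z_1,\dots,Z_r\in H^2(E;\Z)$ which vanish on the trivial sections and satisfy $Z_k\cdot A_l=\delta_{kl}$.
\end{itemize}
Put $\bS=\Q[q_1^{\pm1},\dots,q_r^{\pm1}]$, $R=\bS[[q]]$ and $q^A=q^{A\cdot D}\prod_k q_k^{A\cdot Z_k}$. In either situation we can write
\begin{equation}\label{eq:z}
\begin{aligned}
z^{(1)}&=\sum_{A\cdot M=1}q^Az_A=\alpha\,q^{-1}[D]+\sum_k\alpha_kZ_k+\beta[M],\\
z^{(2)}&=\sum_{A\cdot M=2}q^Az_A\in R,
\end{aligned}
\end{equation}
where $\alpha\in1+qR$ and $\alpha_k,\beta\in R$. (Only trivial sections contribute negative powers of $q$; see Lemma \ref{th:spheres}.) Define derivations of $R$ and of $R[T^{\pm1}]$ by
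\[
\xi=\alpha\,\partial_q+\sum_k\alpha_k\,q_k\partial_{q_k},\qquad \partial=T(\xi+\beta\,T\partial_T).
\]
As $\alpha$ is invertible, there are unique $g_k\in q_k+qR$ with $\xi g_k=0$. Consider the Schwarzian equation
\begin{equation}\label{eq:schwarz}
\frac{\partial^3f}{\partial f}-\frac32\Big(\frac{\partial^2f}{\partial f}\Big)^2+8T^2z^{(2)}=0,\qquad f\in qR^\times.
\end{equation}
A bar will denote the result of setting $q_1=\dots=q_r=1$.

\begin{theorem}\label{th:main}
Assume (I) or (II). Equation \eqref{eq:schwarz} has solutions, and for any solution $f$ the following holds. $\cB_q$ is quasi-isomorphic to an $A_\infty$-structure of finite rank over $\Q[[q]]$, in which the coefficients of the $d$-th operation are polynomials of degree $\leq d$ in $\bar f$ over $\Q[\bar g_1^{\pm1},\dots,\bar g_r^{\pm1}]$.
\end{theorem}

Case (II) contains \cite[Theorem 1.15]{VIII}. Indeed, sending the generator associated to $A$ to $T^{A\cdot M}q^A$ embeds the graded Novikov ring used there into $R[q^{-1},T^{\pm1}]$. The derivation and the functions in that theorem become our $\partial$, $g_k$ and $f$. Case (I) contains \cite[Theorem 1.3]{VIII}. In its notation, $\alpha=1/\psi$ and $\beta=\eta/\psi$, and \eqref{eq:schwarz} reads
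\[
S_qf+8z^{(2)}\psi^2+(\eta-\psi'/\psi)'+\tfrac12(\eta-\psi'/\psi)^2=0 .
\]
We do not reprove the supplementary statements of \cite[Theorem 1.11]{VIII}, which describe the model in terms of the directed subcategory.

\sub{Earlier work}
The idea that $\cB_q$ should lie in a pencil of categories is Seidel's \cite{II,IIh}, and a pencil was constructed in the exact setting, by different means, in \cite{VI}. The identity $[M]*[M]=z^{(1)}+4z^{(2)}$ and its bearing on disc counts appear in \cite{IIh}. The resulting differential equation was established for symplectic cohomology in \cite{III}.

Our Proposition \ref{th:relation} refines the usual proof that the closed-open map is multiplicative (see \cite{Sh25}, and \cite{ST} for the open WDVV equations). Immersed spheres which embed in a cover are used as in \cite{ShP}, and bounding cochains at double points serve as coordinates as in \cite{AAK,CHL}. The way we eliminate the variable $t$ below is modelled on Koszul duality for hypersurfaces \cite{Isik}. The integration of a vanishing Kodaira-Spencer class is due to Kaledin and Lunts \cite{Kal,Lunts}.

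We take for granted the standard analysis of perturbed holomorphic polygons and spheres (transversality, compactness, gluing and orientations \cite{book,MS,CM}), and the homotopy transfer of $A_\infty$-structures. We also use one theorem of Picard-Lefschetz theory, stated in Section 5b.

\sub{Structure of the paper}
Section 2 states three geometric propositions and derives Theorem \ref{th:main} from them. Sections 3, 4 and 5 prove one proposition each.

\section{The argument}

\sub{A category with three more parameters}
Our structures have two gradings, called degree and weight. $R$ lies in bidegree $(0,0)$, and we use four further variables:
\[
\begin{array}{l|cccc}
&t&w&y&\lambda\\ \hline
\text{degree}&2&0&2&0\\
\text{weight}&-1&1&0&1
\end{array}
\]

\begin{proposition}\label{th:A}
There is a curved $A_\infty$-category $(\cA,\mu)$ over $R[t,w,y]$, with objects $W_1,\dots,W_m$. Its morphism spaces are free on finitely many homogeneous generators, $\mu$ preserves weights, and the following hold.
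\begin{itemize}
\item[(i)] $\cA(W_j,W_j)$ has generators $e_j,x_j,x_j^*,e_j^*$, of bidegrees $(0,0)$, $(1,-1)$, $(n-1,1)$, $(n,0)$. Modulo $(q,t,w,y)$, multiplication by $e_j$ is homotopic to the identity.
\item[(ii)] For $i\neq j$, the weights of the generators of $\cA(W_i,W_j)$ lie either all in $\{1,0\}$ or all in $\{0,-1\}$.
\item[(iii)] The curvature of $W_j$ is $(c_j'tw+c_j''y)e_j$, and $\mu^1(x_j)=c_j\,t\,e_j$. Here $c_j'\in R$ and $c_j,c_j''\in R^\times$.
\end{itemize}
\end{proposition}

Differentiating the coefficients of $\mu$ gives Hochschild cocycles. Hochschild cochains will always be homogeneous in both gradings.

\begin{proposition}\label{th:relation}
In the Hochschild cohomology ring of $\cA$,
\begin{align}
[\partial_w\mu]\cdot[\partial_y\mu]&=[\partial_w\mu],\label{eq:unit}\\
[\partial_w\mu]\cdot[\partial_t\mu]&=[\xi\mu]+\beta t\,[\partial_t\mu]+4z^{(2)}tw\,[\partial_y\mu].\label{eq:wdvv}
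\end{align}
\end{proposition}

\sub{The pencil}
Substitute $y=-t\lambda$, and twist $\mu$ by
\[
b=\sum_j c_j^{-1}(c_j''\lambda-c_j'w)\,x_j .
\]
That is, define new operations $\nu$ by inserting $b$ into $\mu$ in all possible ways. These sums are finite: in each degree the weights occurring in $\cA$ are bounded below, and each $x_j$ lowers the weight by one. For $d\geq2$ we have $\mu^d(x_j,\dots,x_j)=0$, since $\cA(W_j,W_j)$ has no element of degree $2$ and weight $-d$. Therefore
\begin{equation}\label{eq:mc}
\nu^0=0,\qquad \nu^1(x_j)=c_j\,t\,e_j .
\end{equation}

Now forget that $\nu$ is $t$-linear. We obtain an $A_\infty$-category $\cP$ over $R[\lambda,w]$, with basis elements $t^ka$, where $a$ is a generator of $\cA$. It has finite rank in each degree.

Write the $\bS$-span of the generators of $\cA$ as $C=C^+\oplus C^-$. For $i=j$, the summand $C^+$ is spanned by $e_j,x_j^*$, and $C^-$ by $x_j,e_j^*$. For $i\neq j$, the summand $C^+$ has the higher of the two weights in (ii), and $C^-$ the lower one. The weights in $C^+$ are $0$ and $1$.

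\begin{lemma}\label{th:koszul}
Set $q=\lambda=w=0$. Then $C^+\subset\cP$ is a subcomplex, and the inclusion is a homotopy equivalence. At $t=0$, multiplication by $x=\sum x_j$ is a homotopy equivalence $C^+\to C^-$.
\end{lemma}

\begin{proof}
For reasons of degree and weight, $\nu^1=d_0+td_1$, where $d_0$ preserves $C^\pm$, while $d_1$ maps $C^-$ to $C^+$ and kills $C^+$. For the same reasons, $X=\mu^2(x,\cdot)|_{t=0}$ maps $C^+$ to $C^-$ and kills $C^-$. Take the $t$-linear term of the $A_\infty$-equation with inputs $(x,a)$. It says that $d_1X\pm Xd_1$ is $d_0$-homotopic to multiplication by $\pm\sum c_je_j$, which is a homotopy equivalence. Hence both $X:C^+\to C^-$ and $d_1:C^-\to C^+$ are homotopy equivalences. The quotient $\cP/C^+$ is the cone of $td_1:C^-[t]\to tC^+[t]$, so it is contractible.
\end{proof}

Keep $q=0$, but restore $\lambda$ and $w$. This perturbs the differential by terms divisible by $\lambda$ or $w$, and the resulting perturbation series terminates in each degree because of the weights. By homotopy transfer, $\cP|_{q=0}$ is homotopy equivalent, over $\bS[\lambda,w]$, to a weight-preserving $A_\infty$-structure
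\begin{equation}\label{eq:model}
\nu_0(q_1,\dots,q_r;\lambda,w)\quad\text{on } C^+[\lambda,w].
\end{equation}
The coefficients of $\nu_0^d$ are homogeneous polynomials of degree $\leq d$ in $(\lambda,w)$. The connection with the vanishing cycles is as follows.

\begin{proposition}\label{th:fibre}
The specialization of $\cP$ to $\lambda=1$, $w=0$, $q_1=\dots=q_r=1$ is quasi-isomorphic to $\cB_q$.
\end{proposition}

\sub{The differential equation}
Consider the following weight-preserving derivation of $R[\lambda,w]$:
\[
\Xi=\xi-\lambda\,\partial_w-(\beta\lambda+4z^{(2)}w)\,\partial_\lambda .
\]

\begin{lemma}\label{th:ks}
$[\Xi\nu]=0$ in the Hochschild cohomology of $\cP$ over $R[\lambda,w]$.
\end{lemma}

\begin{proof}
Substituting for $y$, inserting $b$, and forgetting $t$-linearity each give a map of Hochschild complexes which preserves the product. We denote the images of classes by the same symbols, so \eqref{eq:unit} and \eqref{eq:wdvv} hold for $\cP$. When we differentiate $\nu$, the terms in which $b$ is differentiated form the coboundary of a cochain of length zero. The chain rule therefore gives
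\[
[\xi\nu]=[\xi\mu],\quad[\partial_w\nu]=[\partial_w\mu],\quad[\partial_\lambda\nu]=-t[\partial_y\mu],\quad[\partial_t\nu]=[\partial_t\mu]-\lambda[\partial_y\mu].
\]
The operator $\partial_t$ is $R[\lambda,w]$-linear. So it is itself a Hochschild cochain of $\cP$, and its coboundary is $\pm\partial_t\nu$. Hence $[\partial_t\mu]=\lambda[\partial_y\mu]$. Inserting this into \eqref{eq:wdvv} and using \eqref{eq:unit}, we get
\[
\lambda[\partial_w\nu]=[\xi\nu]+(\beta\lambda+4z^{(2)}w)\,t[\partial_y\mu]=[\xi\nu]-(\beta\lambda+4z^{(2)}w)[\partial_\lambda\nu].\qedhere
\]
\end{proof}

Since $\Xi q=\alpha$ is invertible, each $a\in\bS[\lambda,w]$ has a unique extension $\Psi(a)\in R[\lambda,w]$ which is annihilated by $\Xi$ and equals $a$ modulo $q$. Explicitly,
\[
\Psi(a)=\sum_{k\geq0}\frac{(-q)^k}{k!}(\alpha^{-1}\Xi)^ka .
\]
This is a weight-preserving ring homomorphism.

\begin{lemma}\label{th:integrate}
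$\cP$ is isomorphic to the base change of $\cP|_{q=0}$ along $\Psi$.
\end{lemma}

\begin{proof}
Each homogeneous element of $R[\lambda,w]$ is uniquely a power series in $q$ with coefficients in the image of $\Psi$. In these coordinates, $\alpha^{-1}\Xi$ is $d/dq$. By Lemma \ref{th:ks}, $d\nu/dq=[\gamma,\nu]$ for a cochain $\gamma$ of degree $1$ and weight $0$.

The length zero part $\gamma^0$ is a combination of the $x_j$, since they are the only endomorphisms of degree $1$. From $\nu^0=0$ we get $\nu^1(\gamma^0)=0$, and then \eqref{eq:mc} forces $\gamma^0=0$.

Regard $\gamma$ and $\nu$ as coderivations of the tensor coalgebra, and solve $dG/dq=\gamma G$ with $G|_{q=0}=\mathrm{id}$, order by order in $q$. The solution is a coalgebra automorphism, and $G^{-1}\nu G$ is independent of $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Clearly $\Psi(q_k)=g_k$. Write $\Psi(\lambda)=s_0\lambda+p_0w$ and $\Psi(w)=s_1\lambda+p_1w$. The condition $\Xi(s\lambda+pw)=0$ means that
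\begin{equation}\label{eq:linear}
\xi s=p+\beta s,\qquad \xi p=4z^{(2)}s .
\end{equation}
Together with the initial conditions, this gives $s_0\in1+qR$ and $s_1\in q+q^2R$. We can rewrite \eqref{eq:linear} as $\partial^2(s/T)=4T^2z^{(2)}\cdot(s/T)$. A quotient of two solutions of $\partial^2\sigma=Q\sigma$ has Schwarzian $-2Q$, so $f_0=s_1/s_0$ solves \eqref{eq:schwarz}.

A solution of \eqref{eq:schwarz} is determined by its coefficients of $q$ and $q^2$. The substitutions $f_0\mapsto f_0/(a+a'f_0)$, with $a\in\Psi(\bS^\times)$ and $a'\in\Psi(\bS)$, preserve the equation and realize all possible values of those coefficients. So any solution $f$ has this form. Then $(s_0,s_1)$ is a multiple of $(1-a'f,\,af)$ by a unit of $R$.

By Proposition \ref{th:fibre}, Lemma \ref{th:integrate} and \eqref{eq:model}, $\cB_q$ is quasi-isomorphic to $\nu_0(\bar g_1,\dots,\bar g_r;\bar s_0,\bar s_1)$. Multiplying the last two arguments by a common unit does not change the isomorphism type, since that can be undone by rescaling the generators of weight $1$. Thus $\cB_q$ is quasi-isomorphic to
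\[
\nu_0(\bar g_1,\dots,\bar g_r;\,1-\bar a'\bar f,\,\bar a\bar f).
\]
Since $\bar a,\bar a'\in\Q[\bar g_1^{\pm1},\dots,\bar g_r^{\pm1}]$, this has the required form.
\end{proof}

\section{Floer theory of Whitney spheres}

\sub{The spheres}
We first put the fibration into a convenient form.

\begin{setup}\label{th:setup}
Identify the base with $\C\cup\{\infty\}$, with coordinate $\zeta$. We do this so that the critical values $\zeta_j\neq1$ lie on the unit circle, and the vanishing paths are the radii joining them to $0$. Write $M_0,M_\infty$ for the fibres over $0,\infty$, and $\ell=[0,\infty]$ for the positive real ray. After deforming $\omega$, which affects neither $\cB_q$ nor the $z_A$, we may assume the following.
\begin{itemize}
\item Over a small disc $U_j$ around $\zeta_j$, the fibration is the standard model of a Lefschetz singularity \cite[Section 16]{book}. In it, parallel transport along any path takes vanishing cycles to vanishing cycles.
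\item $(E,D)$ is a symplectic product $U\times(M,\delta M)$ over a simply-connected open set $U$, which contains $\ell$ and the closed unit disc with the $U_j$ removed.
\item The $V_j$ are pairwise transverse.
\end{itemize}
Fix a thin neighbourhood $N\subset U$ of $\ell$. By \emph{the divisors} we mean $M_0$, $M_\infty$ and $D$.
\end{setup}

Consider the loops
\[
\gamma_j(\phi)=\zeta_j\exp\big(i\phi-\sin(\phi/2)\big),\qquad 0\leq\phi\leq2\pi .
\]
Each one starts at $\zeta_j$, goes once around $0$ inside the unit disc, and returns to form a corner of angle less than $\pi$. Two such loops cross twice, and each crosses $\ell$ once. Let $W_j$ be the union of the vanishing cycles over $\gamma_j$. It is a Lagrangian immersion of $S^n$, with one transverse double point at the critical point: a Whitney sphere. We grade it using the trivialization of the canonical bundle of $E\setminus M_0$. Over the part of $U$ in the unit disc, this is the product of $d\log\zeta$ and the trivialization on $M$.

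By \eqref{eq:classes}, the complement $E^\circ$ of the divisors is exact. Let $\tilde E^\circ$ be its infinite cyclic cover, with base coordinate $\log\zeta$. In that cover, $W_j$ lifts to a chain of \emph{embedded} exact spheres $W_j^k$, $k\in\Z$, in which consecutive ones meet at one point. Fix a lift $\tilde\ell$ of $(0,\infty)$, and let $W_j^0$ be the sphere whose projection crosses it.

The union of the $W_j$ consists of $n$-spheres glued at finitely many points, so it has no second cohomology. We can therefore represent each $Z_k$ by a submanifold which avoids a neighbourhood of that union.

For a pair $(W_i,W_j)$ with $i\neq j$, use the zero Hamiltonian. For $(W_j,W_j)$, use a small Hamiltonian $H_j$ whose pullback to $S^n$ is a Morse function with two critical points. A chord has \emph{weight} $k$ if it lifts to a chord from $W_i^0$ to $W_j^k$. We choose the direction of the numbering so that a polygon $u$ with inputs $a_1,\dots,a_d$ and output $a_0$ satisfies
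\begin{equation}\label{eq:winding}
\wt(a_1)+\dots+\wt(a_d)-\wt(a_0)=u\cdot M_\infty-u\cdot M_0 .
\end{equation}
This is just the argument principle for $\pi\circ u$.

\sub{Holomorphic spheres}
Choose a compatible almost complex structure $J_M$ on $M$ which preserves $\delta M$. Choose $J_*$ on $E$ which is the product $i\times J_M$ over $N$, and which preserves $D$ and is a product on it.

\begin{lemma}\label{th:spheres}
For generic $J_M$ and $J_*$, there are subsets $Y_4\subset Y_2\subset E$, which are countable unions of images of manifolds of codimension $\geq4$ and $\geq2$ respectively, such that the following holds for any nonconstant genus zero stable map of degree $k$.
\begin{itemize}
\item[(a)] We have $k\geq0$. If $k=0$, the map has positive intersection number with $D$, and its image lies in $Y_4$. If $k=1$, its image lies in $Y_2$.
\item[(b)] Suppose that $k=1$ and the image is not contained in $Y_4$, or that $k=2$ and the image is not contained in $Y_2$. Then the map is regular. It is either a trivial section, or a simple sphere meeting the divisors transversally in distinct points.
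\end{itemize}
\end{lemma}

\begin{proof}
A sphere either meets $M_0$ nonnegatively, or lies in $M_0$ and then misses $M_\infty$. So all components have degree $\geq0$. In degree zero, the intersection number with $D$ equals the area.

Spheres in $\delta M$ have negative Chern number, so they sweep out a subset of codimension $\geq6$ in $\delta M$. Any sphere in $D$ either lies in the product of that subset with $\C P^1$, or covers a trivial section. Trivial sections have normal bundle $\cO(-1)\oplus\cO^{n-2}$, so they are regular.

Now take a simple sphere not contained in $D$. If it has degree zero and meets $\pi^{-1}(N)$, it lies in a fibre, and is regular for generic $J_M$. Otherwise it passes through the region where $J_*$ can be perturbed freely. So these spheres are generically regular, and those of degree $k\leq2$ sweep out a set of codimension $4-2k$. For $k>0$, meeting a degree zero sphere costs two further dimensions, as does being in special position with respect to the divisors \cite[Section 6]{CM}.

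Finally, the simple degree zero spheres not contained in $D$ form a family of dimension $2n-6$, and each meets $D$ in finitely many points. So the trivial sections which meet them sweep out a set of codimension $\geq4$. Take $Y_4$ and $Y_2$ to be the unions of the sets of codimension $\geq4$, respectively $\geq2$, that we have encountered.
\end{proof}

Generic surfaces miss $Y_4$, and generic points miss $Y_2$. Hence the spheres in (b) compute the invariants $z_A$ of degrees $1$ and $2$.

\sub{Polygons}
We follow the construction of the relative Fukaya category, applied to three divisors. A domain is a disc with $d+1$ boundary punctures and some interior marked points. Each marked point has one of four types: $t$, $w$, $q$ or $y$. Marked points may coincide, so the parameter spaces are compactified by trees of discs, without sphere components.

Choose perturbation data as in \cite[Section 8]{book}, depending smoothly on these parameters, consistent with gluing, and invariant under permutations of the points of each type. The data must preserve the divisors, and be of product form near $M_0$ and $M_\infty$. At each marked point, the almost complex structure must be $J_*$.

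We consider solutions $u$ with boundary on the $W_j$, together with lifts of the boundary to $S^n$. The points of types $t,w,q$ must be exactly the intersections of $u$ with $M_0,M_\infty,D$ respectively, with multiplicities. We call those points \emph{constrained}. There is no condition at points of type $y$. If there are $k_t,k_w,k_q,k_y$ points of the four types, the expected dimension is
\begin{equation}\label{eq:dim}
|a_0|-|a_1|-\dots-|a_d|+d-2+2k_t+2k_y .
\end{equation}
Define $\mu$ by counting isolated solutions with the factor
\[
\pm\frac{t^{k_t}w^{k_w}q^{k_q}y^{k_y}}{k_t!\,k_w!\,k_q!\,k_y!}\prod_kq_k^{u\cdot Z_k}.
\]
By \eqref{eq:winding} and \eqref{eq:dim}, the inputs and output determine $k_t+k_y$ and $k_w-k_t$. So the operations are polynomial in $t,w,y$, and they preserve weights.

On a stable domain, each solution maps some open set to a region where the Hamiltonian term is unrestricted. Generic data therefore make the moduli spaces regular, and make interior evaluation and tangency conditions transverse. Permutation invariance does not interfere, because a permutation which fixes a marked disc acts trivially on the disc. Unmarked strips are ordinary Floer trajectories in $E^\circ$. By \eqref{eq:classes}, the chords and the numbers of marked points bound the energy.

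\begin{lemma}\label{th:bubbling}
Unmarked disc bubbles do not occur in the Gromov compactification. Sphere bubbling, and collisions of marked points, lower the dimension by at least two.
\end{lemma}

\begin{proof}
The number of constrained points which converge to a given place equals the intersection number there, including that of any bubbles. So a bubble tree which absorbs no constrained points has intersection number zero with each divisor. By positivity of intersections and the argument for Lemma \ref{th:spheres}(a), such a tree contains no spheres, and its discs avoid the divisors. It lifts to $\tilde E^\circ$, with boundary on one embedded exact sphere, and is therefore constant. In particular, spheres bubble off only at marked points, and are $J_*$-holomorphic.

Suppose that a tree of spheres of degree $k$ is attached at a point $z$ of a disc component $u$. In \eqref{eq:dim}, each constrained point contributes zero. Compare this with the limit. The position of $z$ contributes $2$, however many marked points it absorbs, and the index of $u$ drops by $2k$. By Lemma \ref{th:spheres}(a), $u(z)$ satisfies at least $\max(4-2k,0)$ conditions. The net change is at most
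\begin{equation}\label{eq:count}
2-2k-\max(4-2k,0)\leq-2 .
\end{equation}
If two constrained points collide at $z$ without bubbling, $u$ is tangent to a divisor there, or meets two divisors. That imposes four conditions, so the net change is again $-2$. A point of type $y$ which collides with another point loses two parameters.
\end{proof}

The ends of one-dimensional moduli spaces are therefore the usual broken polygons, and $\mu$ satisfies the curved $A_\infty$-equations.

\sub{Teardrops}
The pair $(W_j,W_j)$ has four chords. Two of them, $e_j$ and $e_j^*$, come from the Morse function and have bidegrees $(0,0)$ and $(n,0)$. The other two come from the double point. Their degrees add up to $n$, and their weights to zero.

\begin{lemma}\label{th:teardrop}
For one of the latter two chords, $x_j$, the coefficient of $te_j$ in $\mu^1(x_j)|_{q=0}$ is a monomial in the $q_k^{\pm1}$, up to sign.
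\end{lemma}

\begin{proof}
By the usual comparison of Floer and Morse cochains, this coefficient counts holomorphic discs in $E\setminus(D\cup M_\infty)$ with boundary on $W_j$ and one corner. The discs must meet $M_0$ once, and their boundary must pass through a given generic point. Exactness of $\tilde E^\circ$ prevents any other nonconstant component from appearing in a limit of such discs. So the count in each homology class is unchanged if we shrink $\gamma_j$ towards $\zeta_j$, dragging the point $0$ along.

For a small loop the discs have small area. They then lie in a Morse chart, where $\pi=\zeta_j+v_1^2+\dots+v_n^2$ and we can use the standard complex structure. Each disc is a section $s(\zeta)$ over the region enclosed by the loop, and $s(\zeta)/\sqrt{\zeta-\zeta_j}$ is holomorphic with real boundary values. This function has no pole at the corner, because $s$ is bounded and the angle is less than $\pi$. So it is a constant real unit vector.

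The discs thus form a copy of $S^{n-1}$, and their boundaries sweep out $W_j$ once. They are regular, because the linearized operator splits into rank one operators of nonnegative index.
\end{proof}

\begin{proof}[Proof of Proposition \ref{th:A}]
By \eqref{eq:winding} and \eqref{eq:dim}, the chord $x_j$ has bidegree $(1,-1)$. This determines the bidegree of the remaining chord $x_j^*$. Modulo $(q,t,w,y)$, the disc with one point of type $y$ and no inputs defines the cohomological unit, which is $e_j$ for a suitable choice of sign. This proves (i).

For $i\neq j$, the projection of $W_i^0$ crosses that of $W_j^0$, and that of exactly one of $W_j^{\pm1}$. This proves (ii).

The form of the expressions in (iii) is forced by degrees and weights, since $n\geq3$. The coefficient $c_j''$ is invertible by the description of the unit, and $c_j$ is invertible by Lemma \ref{th:teardrop}.
\end{proof}

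\section{The quadratic relation}

\sub{One more marked point}
Add a special interior point $p$ to the domains, and extend the perturbation data consistently. Require $u(p)\in Z$, where $Z$ is a pseudo-cycle of codimension $0$ or $2$, transverse to the divisors. The count in Lemma \ref{th:bubbling} still applies, and we get a Hochschild cocycle. By the usual cobordisms, its class $\CO(Z)$ is independent of the data, and depends linearly on the rational homology class of $Z$.

As a variant, we can require $p$ to be one of the intersection points with $D$, without counting it among the points of type $q$. We denote the resulting class by $\CO'(D)$, and define $\CO'(M_\infty)$ in the same way.

\begin{lemma}\label{th:divisor}
We have
\begin{align*}
\CO(E)&=[\partial_y\mu],&\CO'(D)&=[\partial_q\mu],&\CO'(M_\infty)&=[\partial_w\mu],\\
\CO(Z_k)&=[q_k\partial_{q_k}\mu],&\CO(D)&=[q\partial_q\mu],&\CO(M)&=[t\partial_t\mu].
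\end{align*}
\end{lemma}

\begin{proof}
For the first row, treat $p$ as one more point of type $y$, $q$ or $w$, and use the data which define $\mu$.

The second row is the divisor axiom. Represent the class by a submanifold $Z$ which avoids a neighbourhood of the $W_j$. For data that do not depend on $p$, each isolated solution in the definition of $\mu$ is counted $u\cdot Z$ times, which is what we want.

Such data fail to be consistent only along the strata where $p$ lies alone on a disc with one puncture. On that disc, use the Hamiltonian term $\sigma H_j\otimes\varpi$, for a fixed one-form $\varpi$ and $0\leq\sigma\leq1$. A solution on it avoids the divisors, so it lifts to $\tilde E^\circ$ with boundary on an embedded exact sphere. Its energy is then bounded by a multiple of $\|H_j\|_{C^1}$. Provided that $H_j$ was chosen small enough, the solution stays near $W_j$ and misses $Z$. Now deform consistent data (with $\sigma=1$) to data independent of $p$ (with $\sigma=0$). The parametrized moduli spaces have no ends at these strata, so they show that the two cocycles are cohomologous.
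\end{proof}

\sub{Collisions}
Identify each domain with the upper half plane, with the output at infinity. Distinguish a point $p$ of type $w$, and a point $p'$ of type $t$ or $y$. Impose the condition
\begin{equation}\label{eq:horocycle}
\mathrm{Im}\,p=\mathrm{Im}\,p',\qquad\mathrm{Re}\,p<\mathrm{Re}\,p' .
\end{equation}
We keep the perturbation data which define $\mu$. Generically, \eqref{eq:horocycle} cuts the moduli spaces transversally. Count the isolated solutions, leaving $p$ and $p'$ out of the powers and factorials. This defines a Hochschild cochain $h$ over $R[t,w,y]$.

\begin{proof}[Proof of Proposition \ref{th:relation}]
Consider the one-dimensional spaces cut out by \eqref{eq:horocycle}. By Lemma \ref{th:bubbling}, their ends are of three kinds.
\begin{itemize}
\item The polygon breaks, and $p,p'$ stay on the same component. These ends give the coboundary of $h$.
\item The points $p$ and $p'$ move onto two separate components, both attached to the one containing the output. Condition \eqref{eq:horocycle} ties the two gluing parameters together, so each such configuration is one end. These ends give the product of $\partial_w\mu$ with $\partial_t\mu$ or $\partial_y\mu$, according to the type of $p'$.
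\item The points $p$ and $p'$ collide at an interior point $z$.
\end{itemize}
So the product is cohomologous to the count of collisions. In all cases the collision stratum has a complex normal direction, and enters with its complex orientation. (An overall sign convention for the product would thus affect \eqref{eq:unit} and \eqref{eq:wdvv} alike, and would cancel in Lemma \ref{th:ks}.)

Suppose first that $p'$ has type $y$. The collision already uses up two dimensions, so there is no bubble. What remains is a polygon with a special point on $M_\infty$. These are counted by $\CO'(M_\infty)=[\partial_w\mu]$, which proves \eqref{eq:unit}.

Now suppose that $p'$ has type $t$. As $M_0$ and $M_\infty$ are disjoint, there must be a bubble at $z$, of degree $k\geq1$. The dimension may drop by only two, so \eqref{eq:count} shows that $k$ is $1$ or $2$, and that no further condition can be imposed. In particular, $u(z)\notin Y_4$ if $k=1$, and $u(z)\notin Y_2$ if $k=2$. So the bubble is one of the regular spheres in Lemma \ref{th:spheres}(b). Moreover, $u(z)$ lies on none of the divisors, unless the bubble is a trivial section. In that case, $u$ meets $D$ transversally at $z$.

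Place the node of the bubble at infinity, and let $v\neq v'$ be the positions of $p,p'$ on it. After gluing with a small parameter $\rho\in\C$, we have $p'-p=\rho(v'-v)$ to leading order. So exactly one ray of gluing parameters satisfies \eqref{eq:horocycle}, and each configuration is one end.

Fix the class $A$ of the bubble. The main component is a polygon with a special point $z$, and the data restricted to the collision stratum are a consistent choice for such polygons. There are three possibilities.
\begin{itemize}
\item The bubble is a trivial section. It cancels the intersection of $u$ with $D$ at $z$, so $z$ is not a point of type $q$. Trivial sections sweep out $D$ once. Their total contribution is $\CO'(D)=[\partial_q\mu]$.
\item The bubble is any other sphere of degree $1$. It carries $p$, $p'$, and $A\cdot D\geq0$ points of type $q$. The contribution is $q^A\,\CO(z_A)$.
\item The bubble has degree $2$. It meets each of $M_0$ and $M_\infty$ twice. There are four ways of choosing $p$ and $p'$ among those intersections, and the other two points give a factor $tw$. The contribution is $4tw\,q^Az_A\,\CO(E)$.
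\end{itemize}
The sum over $A$ converges $q$-adically, and gives
\[
[\partial_w\mu]\cdot[\partial_t\mu]=[\partial_q\mu]+\CO\big(z^{(1)}-q^{-1}[D]\big)+4tw\,z^{(2)}\,\CO(E).
\]
Note that no negative power of $q$ occurs here. By \eqref{eq:z} and Lemma \ref{th:divisor}, this is \eqref{eq:wdvv}.
\end{proof}

\section{Back to the fibre}

\sub{A bimodule}
In this section we set $q_k=1$, and use only marked points of type $q$. Thus all curves lie in $E\setminus(M_0\cup M_\infty)$. The category $\cB_q$ is obtained by applying the construction of Section 3c to $(M,\delta M)$, with $J_M$ in place of $J_*$. We choose its Floer data so that $(V_j,V_j)$ has two chords, of degrees $0$ and $n-1$.

We will repeatedly use the following consequence of the open mapping theorem.
\begin{equation}\label{eq:open}
\parbox{0.85\textwidth}{Suppose that the data are of product form over a connected open subset of the base, which is disjoint from the boundary values of $\pi\circ u$. If $\pi\circ u$ has degree zero over that subset, its image avoids it.}
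\end{equation}

Let $L_i=(0,\infty)\times V_i\subset\pi^{-1}(N)$. For the pair $(L_i,W_j)$, use the Floer data of $(V_i,V_j)$ over $N$. Since $\gamma_j$ crosses $\ell$ once, the Floer complex $\cM(i,j)$ has the same generators as $\cB_q(V_i,V_j)$. We normalize the gradings so that the degrees agree.

Count polygons whose boundary lies first on some of the $L_i$, and then on some of the $W_j$. Near a puncture between two $L$'s, take data which over $N$ are products, with no Hamiltonian term in the base direction. At such a puncture, the fibre component of $u$ converges to a chord in $M$. The base component has a removable singularity, and we put no condition on its value in $\ell$. On components whose boundary lies entirely on $L$'s, use over $N$ the data which define $\cB_q$.

By \eqref{eq:open}, the polygons avoid fixed neighbourhoods of $M_0$ and $M_\infty$. So the noncompactness of $L_i$ causes no trouble, and Lemma \ref{th:bubbling} applies.

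Take a component whose boundary lies entirely on $L$'s. Its projection has degree zero over the connected set $\C^*\setminus\ell$, hence avoids $N\setminus\ell$, and is therefore constant. Such components form the product of $(0,\infty)$ with a moduli space for $\cB_q$. They are regular, and evaluation into $\ell$ at the node is projection to the first factor. So the Morse-Bott matching condition at the node is transverse, and these components contribute exactly the operations of $\cB_q$. It follows that $\cM$ is a bimodule over $\cB_q$ and $\cA|_{t=w=y=0}$.

By the argument principle, a bimodule operation vanishes unless the weights of its inputs from $\cA$ add up to zero. Twisting by $b$ therefore involves only finite sums. Let $\cP_1$ be the specialization in Proposition \ref{th:fibre}. Through the strict homomorphism which sets $t=0$, we can regard $\cM$ as a bimodule over $\cB_q$ and $\cP_1$. Let $m_j\in\cM(j,j)$ be the generator of degree $0$. It is closed for degree reasons.

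\begin{lemma}\label{th:left}
Modulo $q$, multiplication with $m_j$ is a quasi-isomorphism $\cB_q(V_i,V_j)\to\cM(i,j)$.
\end{lemma}

\begin{proof}
Insertions of $b$ do not contribute, because of their weights. We may compute with data that are products over $N$. Lift to $\tilde E^\circ$. The projection of the boundary then lies on a line and an arc, which cross once. Every component of the complement of those curves is unbounded, so the degree over it is zero. By \eqref{eq:open}, the strips and triangles lie in the fibre over the crossing point. The constant map to the base has index zero, and is regular since the base has complex dimension one. So our map is multiplication by the unit of $V_j$ in Floer cohomology.
\end{proof}

\sub{Matching spheres}
We use the following two facts, which hold in an exact Lefschetz fibration \cite[Section 16 and Corollary 17.17]{book}. A half twist along a matching path acts on matching spheres as the Dehn twist along the corresponding sphere. In the Fukaya category, the Dehn twist of $K$ along a sphere $S$ is the cone of the evaluation map $\mathit{HF}^*(S,K)\otimes S\to K$. We apply them to the part of $\tilde E^\circ$ over a large compact region of the base, with a small neighbourhood of $D$ removed.

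Join the paths of $W_j^k$ and $W_j^{k-1}$, and push the result off their common endpoint, into the half plane $\log|\zeta|<0$. This path is a half twist of one of the original two along the other. Its matching sphere is therefore a twisted complex built from $W_j^k$ and $W_j^{k-1}$, with shifts, whose differential is one of the two generators at their intersection point.

All three paths can be drawn as graphs over $\arg\zeta$. So the new sphere has a grading which agrees with that of $W_j^k$ near one end, and with that of $W_j^{k-1}$ near the other. Taking Floer cohomology with lifts of $L_j$ shows that no shifts occur. The differential then has degree $1$, so it is a nonzero multiple of $x_j$. Hence the twisted complexes
\[
T_i'=\big\{W_i^0\xrightarrow{\ b\ }W_i^{-1}\big\},\qquad T_j''=\big\{W_j^1\xrightarrow{\ b\ }W_j^0\big\}
\]
are quasi-isomorphic to matching spheres. Here and below, $b$ is specialized as in $\cP_1/q$.

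\begin{lemma}\label{th:right}
Modulo $q$, multiplication with $m_i$ is a quasi-isomorphism $\cP_1(W_i,W_j)\to\cM(i,j)$.
\end{lemma}

\begin{proof}
Work modulo $q$, and lift $L_i$ over $\tilde\ell$. A generator of weight $k$ gives morphisms $W_i^s\to W_j^{s+k}$ for all $s$. Setting $t=0$ and keeping only the components with $s\leq0\leq s+k$ defines a chain map
\[
\rho:\cP_1(W_i,W_j)\longrightarrow\mathit{hom}(T_i',T_j'').
\]
Here we have used that no generator has weight $\geq2$. The lift of $L_i$ meets only the $W_j^0$. So our map is $\rho$, followed by multiplication with $m_i\in\mathit{CF}(L_i,T_i')$,
\begin{equation}\label{eq:triangle}
\mathit{hom}(T_i',T_j'')\longrightarrow\mathit{CF}(L_i,T_j'')=\cM(i,j).
\end{equation}
We will show that both maps are quasi-isomorphisms.

Let $C^{(k)}$ be the weight $k$ part of $C$ for the pair $(i,j)$. Then $\mathit{hom}(T_i',T_j'')$ consists of $C^{(0)}$ and two copies of $C^{(1)}\subset C^+$. Take the copy consisting of morphisms $W_i^0\to W_j^1$, together with $C^-\cap C^{(0)}$. These form a subcomplex. It is the cone of multiplication by $b$, hence acyclic by Lemma \ref{th:koszul}. The quotient by this subcomplex is $C^+$, and $\rho$ induces the obvious projection $\cP_1\to C^+$. Filter by weight. On the associated graded complexes, this projection is left inverse to the inclusion in Lemma \ref{th:koszul}. So $\rho$ is a quasi-isomorphism. In particular, $\mathit{HF}^*(T_j',T_j'')$ is nonzero exactly in degrees $0$ and $n-1$.

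To study \eqref{eq:triangle}, replace $T_i'$ and $T_j''$ by the matching spheres. The endpoints of their paths are interlaced, and $\tilde\ell$ separates the two endpoints of each. We can therefore arrange that the three curves meet only at one point of $\tilde\ell$, where they cross transversally. Their cyclic order at that point does not depend on $i,j$.

Use product data over $N$. As in Lemma \ref{th:left}, all strips and triangles lie in the fibre over the crossing point. So the three Floer cohomology groups are those of the vanishing cycles, up to shifts. The index of the constant triangle in the base is determined by those shifts, and depends only on the cyclic order. For $i=j$, all three groups have lowest degree zero, so that index is zero. Hence the constant triangle is regular for all $i,j$.

The product of the three groups is therefore the product
\[
\mathit{HF}^*(V_i,V_j)\otimes\mathit{HF}^*(V_i,V_i)\longrightarrow\mathit{HF}^*(V_i,V_j)
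\]
in the fibre. The class of $m_i$ is nonzero and has degree zero, so it is a nonzero multiple of the unit. Thus \eqref{eq:triangle} is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition \ref{th:fibre}]
First, $\cB_q$ has no curvature. For $n>3$, this holds for degree reasons. For $n=3$, apply the bimodule equation to the closed element $m_j$. Since $\cP_1$ has no curvature, the curvature of $V_j$ multiplies $m_j$ to zero. It therefore vanishes, by Lemma \ref{th:left}.

Now form the triangular $A_\infty$-algebra $\cB_q\oplus\cM[-1]\oplus\cP_1$, and twist it by the closed degree $1$ element $\sum m_j$, as in \cite[Section 2]{PS}. It has strict projections to $\cB_q$ and to $\cP_1$. Their kernels are the cones of the maps in Lemmas \ref{th:right} and \ref{th:left}, up to shift, so they are acyclic modulo $q$. Both projections are therefore quasi-isomorphisms.
\end{proof}

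\begin{thebibliography}{99}
\bibitem{AAK} M.~Abouzaid, D.~Auroux and L.~Katzarkov. Lagrangian fibrations on blowups of toric varieties and mirror symmetry for hypersurfaces. \emph{Publ. Math. IH\'ES} 123 (2016).
\bibitem{CHL} C.-H.~Cho, H.~Hong and S.-C.~Lau. Localized mirror functor for Lagrangian immersions, and homological mirror symmetry for $\mathbb P^1_{a,b,c}$. \emph{J. Differential Geom.} 106 (2017).
\bibitem{CM} K.~Cieliebak and K.~Mohnke. Symplectic hypersurfaces and transversality in Gromov-Witten theory. \emph{J. Symplectic Geom.} 5 (2007).
\bibitem{Isik} M.~U.~Isik. Equivalence of the derived category of a variety with a singularity category. \emph{Int. Math. Res. Not.} (2013).
\bibitem{Kal} D.~Kaledin. Some remarks on formality in families. \emph{Mosc. Math. J.} 7 (2007).
\bibitem{Lunts} V.~Lunts. Formality of DG algebras (after Kaledin). \emph{J. Algebra} 323 (2010).
\bibitem{MS} D.~McDuff and D.~Salamon. \emph{$J$-holomorphic curves and symplectic topology}. Amer. Math. Soc., second edition, 2012.
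\bibitem{PS} T.~Perutz and N.~Sheridan. Constructing the relative Fukaya category. arXiv:2203.15482.
\bibitem{book} P.~Seidel. \emph{Fukaya categories and Picard-Lefschetz theory}. European Math. Soc., 2008.
\bibitem{II} P.~Seidel. Fukaya $A_\infty$-structures associated to Lefschetz fibrations. II. arXiv:1404.1352.
\bibitem{IIh} P.~Seidel. Fukaya $A_\infty$-structures associated to Lefschetz fibrations. II\,1/2. arXiv:1504.06317.
\bibitem{III} P.~Seidel. Fukaya $A_\infty$-structures associated to Lefschetz fibrations. III. \emph{J. Differential Geom.} 117 (2021).
\bibitem{V} P.~Seidel. Fukaya $A_\infty$-structures associated to Lefschetz fibrations. V. arXiv:2010.13692.
\bibitem{VI} P.~Seidel. Fukaya $A_\infty$-structures associated to Lefschetz fibrations. VI. arXiv:1810.07119.
\bibitem{VIII} P.~Seidel. Fukaya $A_\infty$-structures associated to Lefschetz fibrations. VIII. arXiv:2106.00803.
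\bibitem{ShP} N.~Sheridan. On the homological mirror symmetry conjecture for pairs of pants. \emph{J. Differential Geom.} 89 (2011).
\bibitem{ShCY} N.~Sheridan. Homological mirror symmetry for Calabi-Yau hypersurfaces in projective space. \emph{Invent. Math.} 199 (2015).
\bibitem{Sh25} N.~Sheridan. Constructing the big relative Fukaya category, and its open-closed maps. arXiv:2511.01656.
\bibitem{ST} J.~Solomon and S.~Tukachinsky. Relative quantum cohomology. arXiv:1906.04795.
\end{thebibliography}
\end{document}
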